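\documentclass[10pt,final,twocolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{algorithm,algorithmic}
\allowdisplaybreaks

\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{DOT and AOT: Sharp and Optimal Rates for Finding Fixed Points of Multi-Agent Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the complexity of finding a fixed point of a quasi-nonexpansive operator $F$ that is the average of private Lipschitz operators on a directed network. Li, Meng and Xie proved that their algorithm DOT converges linearly on a fixed graph if $F$ is linearly regular. For regularity constant $\kappa$, their analysis requires order $\kappa^4\log(1/\epsilon)$ rounds to reach accuracy $\epsilon$. We first show that the worst-case exponent of DOT is exactly $3$, or $5/2$ for doubly stochastic weights, and that without regularity DOT can diverge for every stepsize. We then propose the Agreed Operator Tracking algorithm (AOT), which runs on time-varying unbalanced graphs and transmits one vector and at most one scalar per round. Its residuals vanish without any regularity, and bounded linear regularity suffices for linear convergence, with a stepsize independent of $\kappa$. If $F$ is $\Lambda$-Lipschitz, $\Lambda\geq1$, and the network mixes in $T$ rounds, AOT needs $O(T(\kappa+\min\{1,\Lambda-1\}\kappa^2)\log(1/\epsilon))$ rounds. A matching lower bound is proved for all deterministic algorithms and all $\Lambda\geq1$. Block separable operators and games under partial-decision information are covered as applications.
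\end{abstract}

\section{Introduction}

Many problems in optimization, game theory and control ask for a fixed point of an operator on a real Hilbert space \cite{bc}. When the operator is spread over a network, one wants to know which assumptions permit a fixed point to be computed, and how much communication this takes.

In the centralized setting, the Krasnosel'ski\u{\i}--Mann (KM) iteration needs $O(\kappa^2\log(1/\epsilon))$ steps for a quasi-nonexpansive operator that is linearly regular with constant $\kappa$ \cite{banjac}. For nonexpansive operators, restarting Halpern's iteration \cite{halpern} replaces $\kappa^2$ by $\kappa$, which is optimal \cite{diak20,park}. Halpern iterations for expansive operators are studied in \cite{diak25,bravo}. Related lower bounds are known for minimization under a restricted secant inequality, without Lipschitz gradients \cite{guille}, and under the Polyak--\L{}ojasiewicz inequality \cite{yue}.

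Distributed algorithms were first designed for local operators with a common fixed point \cite{fullmer,lifeng}. The average of nonexpansive local operators was treated in \cite{lixie} with diminishing stepsizes, and locally contractive averages in \cite{andrade}. Stochastic conservative operators with compressed communication were considered recently in \cite{fanli}. For variational inequalities and inclusions, optimal linear rates \cite{kovalev} and accelerated sublinear rates \cite{nguyen} are available when every local operator is strongly monotone or monotone, respectively.

The closest work is that of Li, Meng and Xie \cite{dot}, where the local operators are only Lipschitz and their average $F$ is quasi-nonexpansive and linearly regular. Their Theorem 1 states that the distributed quasi-averaged operator tracking algorithm (DOT) converges linearly on a fixed strongly connected graph. Its stepsize is $O(\kappa^{-2})$, and the certified convergence factor is $1-O(\kappa^{-4})$; see Remark \ref{r-old}. We know of no better guarantee for a tracking method under these assumptions, and of no matching lower bound. Time-varying graphs are left open in \cite{dot}.

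This paper makes three contributions.
\begin{enumerate}
\item The stepsize range and the rate of DOT are determined up to constants (Theorems \ref{t1} and \ref{t2}). Its best worst-case factor is $1-\Theta(\kappa^{-3})$, or $1-\Theta(\kappa^{-5/2})$ when its two weight matrices have the same Perron vector. Regularity cannot be dropped for DOT, even if $F$ is linear and nonexpansive.
\item A new algorithm, called \underline{a}greed \underline{o}perator \underline{t}racking (AOT), is analyzed on time-varying directed graphs (Theorem \ref{t3}). It has the convergence properties of the KM iteration, with or without regularity. For $\Lambda$-Lipschitz $F$ it needs $O(\chi\log(1/\epsilon))$ iterations, where
\begin{align}
\chi:=\kappa+\eta\kappa^2,\qquad \eta:=\min\{1,\Lambda-1\}. \label{chi}
\end{align}
The number of rounds per iteration depends on neither $\kappa$ nor $\epsilon$.
\item No deterministic algorithm improves on AOT in the worst case by more than a constant factor, in communication or in evaluation steps (Theorem \ref{t4} and Corollary \ref{c3}). To our knowledge, the complexity (\ref{chi}) for $\Lambda>1$ has not been identified even in the centralized setting.
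\end{enumerate}

Section \ref{s2} formulates the problem. Section \ref{s3} treats DOT, Section \ref{s4} treats AOT, and Section \ref{s5} gives the lower bound. Applications and conclusions follow in Sections \ref{s6} and \ref{s7}. The longer proofs are in the Appendix.

\section{Preliminaries and Problem Formulation}\label{s2}

\subsection{Notations}

Throughout, $\mathcal{H}$ is a real Hilbert space, $[N]:=\{1,\ldots,N\}$, $Id$ is the identity operator, and ${\bf 1}$ is the all-ones vector. For the operator $F$ under study, put $G:=Id-F$. Its fixed point set is $Fix(F)$, the distance from $x$ to this set is $d(x)$, and the projection onto it is $Px$.

\subsection{Operator Theory}

An operator $F$ with $Fix(F)\neq\emptyset$ is {\em quasi-nonexpansive (QNE)} if $\|F(x)-x^*\|\leq\|x-x^*\|$ for all $x\in\mathcal{H}$ and $x^*\in Fix(F)$. Equivalently,
\begin{align}
2\langle G(x),x-x^*\rangle\geq\|G(x)\|^2. \label{qne}
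\end{align}
In that case $Fix(F)$ is closed and convex. We call $F$ {\em $\kappa$-regular on a set $\mathbb{K}$}, where $\kappa\geq1$, if
\begin{align}
d(x)\leq\kappa\|G(x)\|,\qquad\forall x\in\mathbb{K}. \label{reg}
\end{align}
{\em Linear regularity} is the case $\mathbb{K}=\mathcal{H}$. {\em Bounded linear regularity} requires (\ref{reg}) on each bounded set, with $\kappa$ depending on the set.

The operator $G$ is {\em demiclosed at $0$} if $x_k\rightharpoonup x$ and $G(x_k)\to0$ imply $G(x)=0$. This holds if $F$ is nonexpansive, or if $F$ is continuous and $\dim\mathcal{H}<\infty$; see \cite[Ch.~4]{bc}.

\subsection{Problem Formulation}

The task of the $N$ agents is to
\begin{align}
\text{find }x\in Fix(F),\qquad F=\frac1N\sum_{i=1}^NF_i, \label{prob}
\end{align}
where only agent $i$ can evaluate $F_i:\mathcal{H}\to\mathcal{H}$. We write $G_i:=Id-F_i$. This is Problem I of \cite{dot}. Their block separable Problem II is reduced to it in Section \ref{s6}.

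\subsection{Graph Theory}

Communication takes place in rounds $t=1,2,\ldots$. In round $t$, agent $j$ can send to agent $i$ if $(j,i)$ is an edge of a directed graph $\mathcal{G}(t)$ on $[N]$. A nonnegative matrix is {\em consistent} with a graph if its diagonal is positive and, for $i\neq j$, its $(i,j)$ entry is positive exactly when $(j,i)$ is an edge.

\subsection{Assumptions}

\begin{assumption}\label{a-op}
Each $F_i$ is $L$-Lipschitz, $L\geq1$, and $F$ is QNE with $Fix(F)\neq\emptyset$.
\end{assumption}

We denote by $\Lambda\in[1,L]$ a Lipschitz constant of $F$. DOT is studied under the network assumption of \cite{dot}.

\begin{assumption}\label{a-fix}
The graph is fixed and strongly connected. The matrices $A=(a_{ij})$ and $B=(b_{ij})$ are consistent with it, and are row- and column-stochastic, respectively.
\end{assumption}

Let $\pi,\nu$ be the positive stochastic vectors with $\pi^\top A=\pi^\top$ and $B\nu=\nu$. Define $\|z\|_\pi^2:=\sum_i\pi_i\|z_i\|^2$ and $\|z\|_\nu^2:=\sum_i\|z_i\|^2/\nu_i$.

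\begin{lemma}[\cite{xin}; see {\cite[Lemma 1]{dot}}]\label{l1}
Under Assumption \ref{a-fix}, the induced norms $\rho_1:=\|A-{\bf 1}\pi^\top\|_\pi$ and $\rho_2:=\|B-\nu{\bf 1}^\top\|_\nu$ are less than $1$.
\end{lemma}

Expansion in an orthonormal basis shows that the same bounds hold on $\mathcal{H}^N$. For AOT, a weaker network assumption is enough.

\begin{assumption}\label{a-mix}
The matrices $B(t)$ are column-stochastic and consistent with $\mathcal{G}(t)$. The agents know an integer $T$ such that every product $\Phi=B(t+T)\cdots B(t+1)$ is positive and satisfies
\begin{align}
\Big|\frac{N\Phi_{ij}}{\sum_l\Phi_{il}}-1\Big|\leq\delta:=\frac1{30L},\qquad\forall i,j\in[N]. \label{mix}
\end{align}
\end{assumption}

\begin{remark}\label{r-mix}
Under Assumption \ref{a-fix}, Lemma \ref{l1} gives $|(B^T)_{ij}/\nu_i-1|\leq\rho_2^T/\min_l\nu_l$ for the $T$-th power of $B$. Hence (\ref{mix}) holds with
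\begin{align}
T=O\Big(\frac{1}{1-\rho_2}\log\frac{2L}{\min_l\nu_l}\Big). \label{Tfix}
\end{align}
For time-varying graphs, suppose that the positive weights are at least $b>0$ and that any $\tau$ consecutive graphs have a strongly connected union. Products of $N\tau$ consecutive matrices then have all entries in $[\beta,1]$, where $\beta:=b^{N\tau}$. Multiplying on the right by another such product keeps each row in $[\beta,1]$ and shrinks its spread by the factor $1-\beta$. So Assumption \ref{a-mix} again holds, with $T$ logarithmic in $L$.
\end{remark}

\section{The Sharp Rate of DOT}\label{s3}

Starting from arbitrary $x_{i,0}$ and $y_{i,0}=F_i(x_{i,0})$, DOT \cite[Algorithm 1]{dot} with stepsize $\alpha\in(0,1)$ reads
\begin{subequations}\label{dot}
\begin{align}
x_{i,k+1}&=(1-\alpha)\sum_ja_{ij}x_{j,k}+\frac{\alpha y_{i,k}}{N\nu_i},\\
y_{i,k+1}&=\sum_jb_{ij}y_{j,k}+F_i(x_{i,k+1})-F_i(x_{i,k}).
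\end{align}
\end{subequations}
Its behavior depends on the mismatch $\sigma:=\sum_i|\pi_i-\nu_i|$.

\begin{theorem}\label{t1}
Let Assumptions \ref{a-op} and \ref{a-fix} hold, and let $F$ be $\kappa$-regular on $\mathcal{H}$. There is $c>0$, depending only on $A$, $B$ and $L$, such that if
\begin{align}
\alpha(\sigma+\alpha)\leq c/\kappa, \label{step}
\end{align}
then all $x_{i,k}$ converge to one point $x_\infty\in Fix(F)$, and $\|x_{i,k}-x_\infty\|=O\big((1-\frac{\alpha}{8\kappa^2})^k\big)$ as $k\to\infty$.
\end{theorem}
\begin{proof}
See Appendix A.
\end{proof}

The next result shows that only the constants can be improved.

\begin{theorem}\label{t2}
There is an absolute constant $C$ with the following property. Let $N=2$, $\sigma\in[0,1)$, $A={\bf 1}(\frac{1+\sigma}2,\frac{1-\sigma}2)$ and $B=\frac12{\bf 1}{\bf 1}^\top$. For every $\kappa\geq16$ there are linear $2$-Lipschitz operators $F_1,F_2$ on $\mathbb{R}^2$, whose average is a $\kappa$-regular rotation with $Fix(F)=\{0\}$, such that for every $\alpha\in(0,1)$ some initial condition of DOT gives
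\begin{align}
\limsup_{k\to\infty}\max_i\|x_{i,k}\|^{1/k}\geq1+\frac{\alpha^2(\sigma+\alpha)}{128\kappa}-\frac{C\alpha}{\kappa^2}. \label{grow}
\end{align}
On $\ell^2$ there are linear $2$-Lipschitz $F_1,F_2$, with $F$ nonexpansive and $Fix(F)=\{0\}$, for which DOT has an unbounded trajectory for every $\alpha\in(0,1)$.
\end{theorem}
\begin{proof}
See Appendix B.
\end{proof}

\begin{remark}\label{r-old}
By (\ref{grow}), DOT can diverge once $\alpha(\sigma+\alpha)>128C/\kappa$. Thus its largest safe stepsize has order
\[
\alpha_*:=\min\{(\sigma\kappa)^{-1},\kappa^{-1/2}\},
\]
and its best worst-case factor is $1-\Theta(\alpha_*/\kappa^2)$. For comparison, consider the nonnegative matrix $M(\alpha)$ of \cite[Theorem 1]{dot}. The product $M_{23}M_{32}$ is a constant multiple of $\alpha^2$, while $1-M_{33}\leq\alpha/(4\kappa^2)$. Its spectral radius can be below $1$ only if $M_{23}M_{32}<1-M_{33}$. This forces $\alpha=O(\kappa^{-2})$, and the spectral radius is then at least $M_{33}=1-O(\kappa^{-4})$.
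\end{remark}

\section{The AOT Algorithm}\label{s4}

The angle between $G(x)$ and $x-Px$ can be within $O(1/\kappa)$ of a right angle. A small relative error in the update direction can therefore destroy convergence, as it does in Theorem \ref{t2}. An error of the same size in the {\em point at which $G$ is evaluated} is harmless, a fact also used by hybrid extragradient methods \cite{solodov}. AOT turns all network errors into errors of the second kind. To do so, the agents evaluate their operators at exactly the same point, and they feed the averaging errors back so that these telescope.

Fix a total order on $\mathcal{H}$, for instance the lexicographic order in a well-ordered orthonormal basis. Given inputs $m_i\in\mathcal{H}$, the routine \textsc{Agree} takes $2T$ rounds.
\begin{enumerate}
\item Starting from $(s_i,w_i)=(m_i,1)$, perform $T$ rounds of push-sum \cite{kempe}: $(s_i,w_i)\leftarrow\sum_jb_{ij}(t)(s_j,w_j)$.
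\item Starting from $s_i/w_i$, perform $T$ rounds in which each agent keeps and forwards the largest vector it has seen. Call the result $\hat m$.
\item Return $\hat m$ and the remainder $e_i:=s_i-w_i\hat m$.
\end{enumerate}

\begin{lemma}\label{l2}
Under Assumption \ref{a-mix}, all agents obtain the same $\hat m$, and
\[
\hat m=\frac1N\sum_i(m_i-e_i),\qquad\sum_i\|e_i\|\leq2\delta\sum_i\|m_i\|.
\]
\end{lemma}
\begin{proof}
Products of $T$ consecutive matrices are positive, so the largest candidate reaches every agent in step 2. Column-stochasticity gives $\sum_is_i=\sum_im_i$ and $\sum_iw_i=N$, which proves the identity. By (\ref{mix}), each $s_i/w_i$, and in particular $\hat m$, is within $\frac\delta N\sum_j\|m_j\|$ of $\frac1N\sum_jm_j$. Hence $\|e_i\|\leq\frac{2\delta w_i}N\sum_j\|m_j\|$. Now sum over $i$.
\end{proof}

\begin{algorithm}[t]
\caption{\underline{A}greed \underline{O}perator \underline{T}racking (AOT)}
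\begin{algorithmic}[1]
\STATE \textbf{Initialization:} $\mu\in(0,\frac14]$, a common point $x_0=p_0$, and $g_{-1}=r_{i,-1}=e_{i,-1}=e_{i,0}=0$.
\STATE \textbf{Iterations:} For $k\geq0$, agent $i$ computes $r_{i,k}=x_k-F_i(x_k)$ and
\begin{subequations}
\begin{align}
&m_{i,k}=r_{i,k}-r_{i,k-1}+2e_{i,k}-e_{i,k-1}, \label{A1}\\
&(\hat m_k,e_{i,k+1})=\textsc{Agree}(m_{i,k}),\\
&g_k=g_{k-1}+\hat m_k,\\
&x_{k+1}=x_k-\tfrac14g_k+\mu(p_k-x_k), \label{A4}\\
&p_{k+1}=p_k+\mu(x_k-p_k). \label{A5}
\end{align}
\end{subequations}
\end{algorithmic}
\end{algorithm}

AOT is stated as Algorithm 1. If necessary, a common $x_0$ is obtained by running step 2 once on the local initial guesses. By Lemma \ref{l2}, all agents then hold the same $g_k$, $x_k$ and $p_k$. One iteration costs $2T$ rounds and one evaluation of each $F_i$.

The individual ingredients are known. The difference $r_{i,k}-r_{i,k-1}$ is the tracking term of \cite{nos,dot}. Push-sum with finite-time approximate agreement is used for optimization in \cite{khatana}. The term $2e_{i,k}-e_{i,k-1}$ is the error feedback of second-order sigma-delta modulation \cite{candy}, and we analyze it through a virtual iterate as in \cite{stich}. The point $p_k$ is an exponentially averaged anchor, as in \cite{zhangluo}.

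The initial error is measured by
\begin{align}
R^2:=d(x_0)^2+\Big(\frac1{NL}\sum_i\|G_i(x_0)\|\Big)^2. \label{R}
\end{align}
For the analysis, put $\bar e_k:=\frac1N\sum_ie_{i,k}$ and
\begin{align*}
v_k&:=x_k-\tfrac14\bar e_k,& u_k&:=\tfrac14G(x_k)+\mu(x_k-p_k),\\
E_k&:=\tfrac1{4N}\textstyle\sum_i\|e_{i,k}\|,& J_k&:=E_k+2E_{k+1},
\end{align*}
as well as
\begin{align*}
S_k&:=\tfrac14\|G(x_k)\|^2+\mu\|x_k-p_k\|^2,\\
V_k(x^*)&:=\|v_k-x^*\|^2+\|p_k-x^*\|^2+15J_k^2.
\end{align*}
The triangle and Cauchy--Schwarz inequalities give
\begin{align}
&\|x_k-v_k\|\leq E_k\leq J_k,\qquad\|u_k\|^2\leq\tfrac12S_k, \label{b1}\\
&\|x_k-x^*\|^2\leq\tfrac{16}{15}V_k(x^*). \label{b2}
\end{align}
The key estimate uses no regularity.

\begin{lemma}\label{l3}
Under Assumptions \ref{a-op} and \ref{a-mix}, $v_{k+1}=v_k-u_k$ and $V_0(Px_0)\leq2R^2$. Moreover, for every $x^*\in Fix(F)$,
\begin{align}
V_{k+1}(x^*)\leq V_k(x^*)-\tfrac14S_k-J_k^2. \label{desc}
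\end{align}
\end{lemma}
\begin{proof}
See Appendix C.
\end{proof}

The main upper bound follows.

\begin{theorem}\label{t3}
Let Assumptions \ref{a-op} and \ref{a-mix} hold, let $\mu\in(0,\frac14]$, and let $\mathbb{K}$ be the closed ball of radius $2R$ about $Px_0$.
\begin{enumerate}
\item The iterates $x_k$ of AOT stay in $\mathbb{K}$, and
\[
\sum_{k\geq0}\|x_k-F(x_k)\|^2\leq32R^2.
\]
If $G$ is demiclosed at $0$, they converge weakly to a point of $Fix(F)$.
\item If $F$ is $\kappa$-regular on $\mathbb{K}$, there is $x_\infty\in Fix(F)$ with
\begin{align}
\|x_k-x_\infty\|\leq3R(1-\gamma)^{k/2},\qquad\forall k\geq0, \label{lin}
\end{align}
where $\gamma=\min\{\frac\mu8,\frac1{64\kappa^2}\}$.
\item If, in addition, $\Lambda\leq1+2\mu$, then (\ref{lin}) also holds with $\gamma=10^{-5}\mu/(1+\kappa^2\mu^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix D.
\end{proof}

In particular, the single choice $\mu=\frac14$ gives linear convergence for every boundedly linearly regular $F$, with $\gamma=1/(64\kappa^2)$ and without knowledge of $\kappa$. When bounds on $\kappa$ and $\Lambda$ are known, $\mu$ can be tuned.

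\begin{corollary}\label{c1}
In the setting of Theorem \ref{t3}.2, choose $\mu=\min\{\frac14,\max\{\frac1\kappa,\frac{\Lambda-1}2\}\}$. For $\epsilon\in(0,\frac12]$, AOT reaches $\|x_k-x_\infty\|\leq\epsilon R$ within $O(\chi\log(1/\epsilon))$ iterations and $O(T\chi\log(1/\epsilon))$ rounds. The implied constants are absolute.
\end{corollary}
\begin{proof}
If $\Lambda>\frac32$, then $\mu=\frac14$ and $\kappa^2\leq2\chi$, and part 2 applies. Otherwise $\Lambda\leq1+2\mu$ and $1/\mu+\kappa^2\mu\leq5\chi$, and part 3 applies.
\end{proof}

Without regularity, Theorem \ref{t3}.1 bounds the best of the first $k$ residuals by $O(R/\sqrt k)$. For nonexpansive $F$, recursive regularization \cite{allenzhu,chenluo} improves this to $O(R/k)$.

\begin{corollary}\label{c2}
Let Assumptions \ref{a-op} and \ref{a-mix} hold with $F$ nonexpansive, and let $n\geq1$. Then $n$ successive runs of AOT on regularized operators, with $O(2^n)$ iterations in total, give a common point $z$ with $\|z-F(z)\|\leq11\cdot2^{-n}R$.
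\end{corollary}
\begin{proof}
See Appendix E.
\end{proof}

\begin{remark}
If exact averages are available, any centralized method can be simulated. They can be obtained on a fixed graph by finite-time consensus \cite{chara}, or by flooding values tagged with identifiers. These procedures in general store or relay a number of vectors that grows with $N$. AOT stores a constant number of vectors, uses no identifiers, and allows the graph to change in every round.
\end{remark}

\section{A Matching Lower Bound}\label{s5}

In a {\em deterministic algorithm}, each agent evaluates its own operator at finitely many points, and may output finitely many vectors, before the first round and between consecutive rounds. Each query, message and output of an agent is an arbitrary function of what that agent has seen so far. Messages may have any size, and the network and all parameters may be known.

Two disjoint nonempty sets $\mathcal{V}_1,\mathcal{V}_2\subset[N]$ are {\em $\Delta$-separated} if, for every $p\geq1$, no information can travel from either set to the other using only rounds $(p-1)\Delta+1,\ldots,p\Delta-1$. On a fixed graph, this holds for sets at distance at least $\Delta$ in both directions.

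\begin{theorem}\label{t4}
Let $\dim\mathcal{H}=\infty$, $\Lambda\geq1$ and $\kappa\geq4$. Let $\mathcal{V}_1,\mathcal{V}_2$ be $\Delta$-separated, and let $L\geq\Lambda N/\min_l|\mathcal{V}_l|$. For every deterministic algorithm and every $t\geq0$, there are operators satisfying Assumption \ref{a-op} such that
\begin{enumerate}
\item $F$ is $\Lambda$-Lipschitz and $\kappa$-regular on $\mathcal{H}$, $Fix(F)=\{x^*\}$, and $0<\frac1N\sum_i\|F_i(0)\|\leq\|x^*\|$;
\item with $n=1+\lfloor t/\Delta\rfloor$, every vector $\hat x$ output within $t$ rounds satisfies
\begin{align}
\|\hat x-x^*\|\geq e^{-10n/\chi}\|x^*\|. \label{low}
\end{align}
\end{enumerate}
The same conclusion holds, with unlimited communication, for algorithms that use $n$ steps of simultaneous operator evaluations.
\end{theorem}
\begin{proof}
See Appendix F.
\end{proof}

\begin{corollary}\label{c3}
Let $\dim\mathcal{H}=\infty$, $\Lambda\geq1$, $L\geq2\Lambda$, $\kappa\geq4$, $T\geq1$ and $0<\epsilon\leq10^{-3}$. Consider all instances of Assumptions \ref{a-op} and \ref{a-mix} in which $F$ is $\Lambda$-Lipschitz and $\kappa$-regular on $\mathcal{H}$. The least worst-case number of rounds in which a deterministic algorithm finds $\hat x$ with $d(\hat x)\leq\epsilon R$ is
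\[
\Theta\Big(T\big(\kappa+\min\{1,\Lambda-1\}\kappa^2\big)\log\frac1\epsilon\Big),
\]
with absolute constants, and AOT attains this order.
\end{corollary}
\begin{proof}
The upper bound is Corollary \ref{c1}. For the lower bound, take $N=2$, with $B(t)=\frac12{\bf 1}{\bf 1}^\top$ when $T$ divides $t$ and $B(t)=I$ otherwise. Assumption \ref{a-mix} holds, and the two agents are $T$-separated. For $x_0=0$, the instance of Theorem \ref{t4} has $R\leq\sqrt2\|x^*\|$. Hence $t$ rounds suffice only if $1+t/T\geq\frac\chi{10}\log\frac1{\sqrt2\epsilon}$, and the right-hand side exceeds $2$.
\end{proof}

\begin{remark}
The bounds also meet on a fixed graph. On a path with $N=3m$ agents, the first and last thirds are $m$-separated. Take $b_{i-1,i}=\frac13$ and $b_{i+1,i}=\frac16$, with the remaining weight on the diagonal. This chain is reversible with $\nu_i\propto2^{-i}$, and its nontrivial eigenvalues are $\frac12+\frac{\sqrt2}3\cos\theta_j$ for real $\theta_j$ \cite[Sec.~XVI.3]{feller}. So $\rho_2<0.98$, and (\ref{Tfix}) gives $T=O(N+\log L)$. For fixed $L\geq3\Lambda$, the complexity on this path is therefore $\Theta(N\chi\log(1/\epsilon))$.

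We do not claim optimality on every individual network, nor that the factor $\log L$ in (\ref{Tfix}) is always needed. Related logarithmic lower bounds for consensus optimization are discussed in \cite{yarmoshik}.
\end{remark}

\begin{remark}
For large $n$, choose $\kappa$ in Theorem \ref{t4} so that $\chi=n$. Then $\|G(\hat x)\|\geq e^{-10}\|x^*\|/\kappa$, where $\kappa=n$ if $\Lambda=1$ and $\kappa\leq\sqrt{n/\eta}$ otherwise. Thus the rate $1/k$ of Corollary \ref{c2} is optimal, and so is the rate $1/\sqrt k$ of Theorem \ref{t3}.1 for each fixed $\Lambda>1$.
\end{remark}

\section{Applications of AOT}\label{s6}

\subsection{Block Separable Operators}

Let $\mathcal{H}=\mathcal{H}_1\oplus\cdots\oplus\mathcal{H}_N$ and $F=(\texttt{F}_1,\ldots,\texttt{F}_N)$, where agent $i$ knows only the $L$-Lipschitz block $\texttt{F}_i:\mathcal{H}\to\mathcal{H}_i$. This is (\ref{prob}) with the $NL$-Lipschitz operators $F_i:=(0,\ldots,N\texttt{F}_i,\ldots,0)$. Theorem \ref{t3} and Corollaries \ref{c1} and \ref{c2} apply with $NL$ in place of $L$, which affects (\ref{Tfix}) only inside the logarithm. By the argument of Remark \ref{r-old}, the factor certified for this problem in \cite[Theorem 2]{dot} is $1-O(\kappa^{-4})$.

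\subsection{Games Under Partial-Decision Information}

Consider an unconstrained game on $\mathbb{R}^n$ that has a Nash equilibrium and in which each cost is differentiable and convex in the player's own decision. Suppose that the pseudo-gradient $U$ is Lipschitz and that $F=Id-rU$ is QNE for some $r>0$. The equilibria are the fixed points of this block separable operator. Hence AOT converges to an equilibrium over time-varying unbalanced graphs, without the regularity assumed in \cite[Sec.~V-B]{dot}. The convergence is linear if an error bound holds on bounded sets.

\section{Conclusion}\label{s7}

This paper has identified the stepsize range and worst-case rate of DOT, and has shown that its reliance on regularity is real. Exact agreement on the evaluation point, combined with error feedback, removes this reliance. The resulting algorithm attains the optimal deterministic complexity $\Theta(T\chi\log(1/\epsilon))$ on time-varying directed networks. Lower bounds for randomized algorithms, and a choice of $\mu$ that attains $\chi$ without knowledge of $\kappa$ and $\Lambda$, are not addressed here.

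\section*{Appendix}

\subsection{Proof of Theorem \ref{t1}}

Let $\bar x_k:=\sum_i\pi_ix_{i,k}$ and $\bar y_k:=\frac1N\sum_iy_{i,k}$. Since $B$ is column-stochastic, $\bar y_k=\frac1N\sum_iF_i(x_{i,k})$ by induction. Put $z_{i,k}:=y_{i,k}/(N\nu_i)-\bar y_k$, so that $\sum_i\nu_iz_{i,k}=0$. Then (\ref{dot}) gives
\begin{align}
\bar x_{k+1}&=\bar x_k-\alpha G(\bar x_k)+\alpha h_k, \label{avg}\\
h_k&:=\sum_i(\pi_i-\nu_i)z_{i,k}+\frac1N\sum_i\big(F_i(x_{i,k})-F_i(\bar x_k)\big).\nonumber
\end{align}
Write $X_k:=\|(x_{i,k}-\bar x_k)_i\|_\pi$, $Y_k:=\|(N\nu_iz_{i,k})_i\|_\nu$, $r_k:=\|G(\bar x_k)\|$, $d_k:=d(\bar x_k)$ and $\rho:=\max\{\rho_1,\rho_2\}$. By Lemma \ref{l1} and the equivalence of the weighted norms, there is $C_1\geq1$, depending only on $A,B,L$, such that
\begin{align*}
\|h_k\|&\leq C_1(\sigma Y_k+X_k),\\
X_{k+1}&\leq\rho X_k+C_1\alpha Y_k,\\
Y_{k+1}&\leq\rho Y_k+C_1(X_k+\alpha Y_k+\alpha r_k).
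\end{align*}
For the third line, bound $\|F_i(x_{i,k+1})-F_i(x_{i,k})\|$ by a constant times $X_{k+1}+X_k+\|\bar x_{k+1}-\bar x_k\|$, and then use (\ref{avg}), the first two lines and $\sigma\leq2$.

Set $\omega:=(1-\rho)/(4C_1)$ and $c:=\omega^4$. Then (\ref{step}) implies $\alpha\leq\omega^2$, and $U_k:=Y_k+\omega X_k/\alpha$ satisfies
\begin{align}
U_{k+1}\leq\tfrac{1+\rho}2U_k+C_1\alpha r_k,\quad\|h_k\|\leq\tfrac{C_1}\omega(\sigma+\alpha)U_k. \label{U}
\end{align}
By (\ref{qne}) and $\alpha\leq\frac12$,
\[
\|\bar x_k-\alpha G(\bar x_k)-P\bar x_k\|^2\leq d_k^2-\tfrac\alpha2r_k^2.
\]
If $d_k>0$, the square root of the right-hand side is at most $d_k-\alpha r_k^2/(4d_k)\leq d_k-\alpha r_k/(4\kappa)$. If $d_k=0$, then $r_k=0$. In both cases,
\[
d_{k+1}\leq d_k-\frac{\alpha r_k}{4\kappa}+\alpha\|h_k\|.
\]
For $\Psi_k:=d_k+U_k/(8C_1\kappa)$, (\ref{step}) and (\ref{U}) now yield
\[
\Psi_{k+1}\leq d_k-\frac{\alpha r_k}{8\kappa}+\Big(\frac{1+\rho}2+8C_1^2\omega^3\Big)\frac{U_k}{8C_1\kappa}.
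\]
Here $8C_1^2\omega^3\leq(1-\rho)/8$, $\alpha\leq1-\rho$ and $r_k\geq d_k/\kappa$. Therefore $\Psi_{k+1}\leq(1-\frac\alpha{8\kappa^2})\Psi_k$.

Finally, $r_k\leq2d_k$ by (\ref{qne}). So $d_k$, $X_k$ and $\|\bar x_{k+1}-\bar x_k\|$ are all bounded by constant multiples of $\Psi_k$. Summing the increments shows that $\bar x_k$, and hence each $x_{i,k}$, converges at the stated rate to a point of $Fix(F)$.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{t2}}

Identify $\mathbb{R}^2$ with $\mathbb{C}$, with imaginary unit $\mathrm{i}$. All implied constants below are absolute. Choose $f$ on the upper unit semicircle so that $g:=1-f$ has modulus $1/\kappa$. Then $g=-\mathrm{i}/\kappa+O(\kappa^{-2})$. Let $h:=(1-\mathrm{i})/8$ and
\[
F_1(x):=(f+h)x,\qquad F_2(x):=(f-h)x.
\]
Their average is the rotation $F(x)=fx$, and $|x|=\kappa|G(x)|$.

Put $D:=diag(f+h,f-h)$, $x_k:=(x_{1,k},x_{2,k})^\top$ and $x_{-1}:=0$. The tracking identity ${\bf 1}^\top y_k={\bf 1}^\top Dx_k$ gives $y_k=BDx_{k-1}+D(x_k-x_{k-1})$ for all $k\geq0$. Thus $x_{k+1}=M_1x_k+M_2x_{k-1}$, where
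\[
M_1:=(1-\alpha)A+\alpha D,\qquad M_2:=\alpha(B-I)D.
\]
The matrix $Q(z):=z^2I-zM_1-M_2$ equals $diag(a-b,a+b)-{\bf 1}(c_+,c_-)$, with
\begin{align*}
&a:=z^2-\alpha f(z-1),\qquad b:=\alpha h(z-1),\\
&c_\pm:=\tfrac12\big[(1-\alpha)(1\pm\sigma)z+\alpha(f\pm h)\big].
\end{align*}
With $K:=h((1-\alpha)\sigma+\alpha h)$, it follows that
\begin{align*}
\det Q(z)&=a(a-c_+-c_-)-b(b+c_+-c_-)\\
&=z\big[a(z-1+\alpha g)-\alpha(z-1)K\big].
\end{align*}

Substitute $z=1+\alpha w$. On the disc $|w|\leq2/\kappa$ one has $|a-1|\leq4|w|\leq\frac12$. Also $|K|\leq\frac14$. Hence the continuous map $w\mapsto-g/(1-\alpha K/a)$ sends this disc into itself, and it has a fixed point $w$ by Brouwer's theorem. The corresponding $z$ is a nonzero root of $\det Q$, and
\[
w=\frac{\mathrm{i}}{\kappa(1-\alpha K)}+O(\kappa^{-2}).
\]
We have $|1-\alpha K|^2\leq2$ and
\[
-\mathrm{Im}\,K=\frac{(1-\alpha)\sigma}8+\frac\alpha{32}\geq\frac{\max\{\sigma,\alpha\}}{32}\geq\frac{\sigma+\alpha}{64}.
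\]
Consequently,
\[
\mathrm{Re}\,w=\frac{-\alpha\,\mathrm{Im}\,K}{\kappa|1-\alpha K|^2}+O(\kappa^{-2})\geq\frac{\alpha(\sigma+\alpha)}{128\kappa}-\frac C{\kappa^2}.
\]
So $|z|\geq1+\alpha\,\mathrm{Re}\,w$ is at least the right-hand side of (\ref{grow}).

It remains to excite this root from an admissible initial condition. Write $x_k=W_kx_0$ with $2\times2$ matrices $W_k$. Inside its disc of convergence, the series $\sum_kW_ks^k$ is an inverse of $I-sM_1-s^2M_2$. The latter matrix is singular at $s=1/z$. Hence $\limsup_k\|W_k\|^{1/k}\geq|z|$, and one of the two unit coordinate vectors $x_0$ gives (\ref{grow}).

For the last assertion, take the Hilbert direct sum of these examples over $\kappa=16,17,\ldots$. For each $\alpha$, the right-hand side of (\ref{grow}) exceeds $1$ in some summand.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{l3}}

Let $\bar r_k:=\frac1N\sum_ir_{i,k}$, which equals $G(x_k)$ for $k\geq0$. Lemma \ref{l2} and (\ref{A1}) give
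\[
\hat m_k=\bar r_k-\bar r_{k-1}-(\bar e_{k+1}-2\bar e_k+\bar e_{k-1}).
\]
Summation yields $g_k=G(x_k)-(\bar e_{k+1}-\bar e_k)$. Inserting this in (\ref{A4}) proves $v_{k+1}=v_k-u_k$. In particular,
\[
\|x_{k+1}-x_k\|\leq\|u_k\|+E_{k+1}+E_k.
\]

Each $G_i$ is $2L$-Lipschitz. Lemma \ref{l2}, applied in iteration $k+1$, therefore gives
\begin{align*}
E_{k+2}&\leq\delta\big(L\|x_{k+1}-x_k\|+4E_{k+1}+2E_k\big)\\
&\leq\tfrac1{30}\big(\|u_k\|+5E_{k+1}+3E_k\big).
\end{align*}
Hence $J_{k+1}\leq\frac23J_k+\frac1{15}\|u_k\|$. By convexity of the square,
\begin{align}
15J_{k+1}^2\leq10J_k^2+\tfrac15\|u_k\|^2. \label{J}
\end{align}
In iteration $0$, Lemma \ref{l2} gives $J_0=2E_1\leq\frac\delta N\sum_i\|G_i(x_0)\|$. Since $v_0=p_0=x_0$, this proves $V_0(Px_0)\leq2R^2$.

Next, by (\ref{b1}) and (\ref{A5}),
\begin{align*}
\|v_{k+1}-x^*\|^2&\leq\|v_k-x^*\|^2-2\langle u_k,x_k-x^*\rangle\\
&\quad+2\|u_k\|J_k+\|u_k\|^2,\\
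\|p_{k+1}-x^*\|^2&=\|p_k-x^*\|^2+2\mu\langle x_k-p_k,p_k-x^*\rangle\\
&\quad+\mu^2\|x_k-p_k\|^2.
\end{align*}
The two inner product terms and the last term add up to
\[
-\tfrac12\langle G(x_k),x_k-x^*\rangle-(2\mu-\mu^2)\|x_k-p_k\|^2,
\]
which is at most $-S_k$ by (\ref{qne}). Using $2\|u_k\|J_k\leq\frac14\|u_k\|^2+4J_k^2$ and (\ref{J}), we get
\[
V_{k+1}(x^*)\leq V_k(x^*)-S_k+\tfrac{29}{20}\|u_k\|^2-J_k^2.
\]
Now (\ref{desc}) follows from $\|u_k\|^2\leq\frac12S_k$.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{t3}}

{\em Part 1.} Take $x^*=Px_0$. Lemma \ref{l3} and (\ref{b2}) give $x_k\in\mathbb{K}$ and $\sum_k(\frac14S_k+J_k^2)\leq2R^2$, which contains the residual bound. It also follows that $x_k-v_k\to0$ and $x_k-p_k\to0$. For every $x^*\in Fix(F)$ the sequence $V_k(x^*)$ is nonincreasing, so $\|x_k-x^*\|$ converges. Under demiclosedness, all weak sequential cluster points of $(x_k)$ lie in $Fix(F)$. These two properties imply weak convergence by Opial's lemma \cite[Lemma 2.47]{bc}.

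{\em A reduction for parts 2 and 3.} Let $x_k^*$ minimize $V_k(\cdot)$ over $Fix(F)$. Put $V_k:=V_k(x_k^*)$ and $D_k:=\frac14S_k+J_k^2$, so that $V_{k+1}\leq V_k-D_k$. It suffices to show that
\begin{align}
V_k\leq2.05R^2(1-\gamma)^k. \label{suff}
\end{align}
Indeed, for $j\geq k$, (\ref{b2}) and (\ref{desc}) then give $\|x_j-x_k^*\|\leq\frac32R(1-\gamma)^{k/2}$. Thus $(x_j)$ is a Cauchy sequence, its limit lies in the closed set $Fix(F)$, and (\ref{lin}) holds.

{\em Part 2.} By (\ref{b1}) and regularity at $x_k$,
\begin{align*}
V_k\leq V_k(Px_k)&\leq17J_k^2+2\|x_k-p_k\|^2+4\kappa^2\|G(x_k)\|^2\\
&\leq\max\{8/\mu,64\kappa^2\}D_k.
\end{align*}
Hence $V_{k+1}\leq(1-\gamma)V_k$, which gives (\ref{suff}).

{\em Part 3.} Define $\Gamma_k(x):=\frac14G(x)+\mu(x-p_k)$, so that $u_k=\Gamma_k(x_k)$. Since $\Lambda\leq1+2\mu$,
\begin{align}
\langle\Gamma_k(x)-\Gamma_k(y),x-y\rangle\geq\tfrac\mu2\|x-y\|^2. \label{sm}
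\end{align}
Let $y_k$ be the zero of $\Gamma_k$, that is, the fixed point of the contraction $x\mapsto(F(x)+4\mu p_k)/(1+4\mu)$. Quasi-nonexpansiveness gives $\|y_k-x^*\|\leq\|p_k-x^*\|$ for $x^*\in Fix(F)$. Thus $y_k\in\mathbb{K}$, and $Z_k:=\|v_k-y_k\|^2$ satisfies $Z_0\leq4R^2$.

We first bound $Z_{k+1}$. By (\ref{sm}), (\ref{b1}) and $\|x_k-y_k\|^2\geq\frac12Z_k-J_k^2$,
\begin{align*}
\|v_{k+1}-y_k\|^2&\leq Z_k-\mu\|x_k-y_k\|^2+2\|u_k\|J_k+\|u_k\|^2\\
&\leq(1-\tfrac\mu2)Z_k+S_k+\tfrac54J_k^2.
\end{align*}
Moreover, $\Gamma_k(y_{k+1})=\mu^2(x_k-p_k)$. So (\ref{sm}) gives $\|y_{k+1}-y_k\|^2\leq4\mu^2\|x_k-p_k\|^2\leq4\mu S_k$. By Young's inequality,
\begin{align*}
Z_{k+1}&\leq(1+\tfrac\mu4)\|v_{k+1}-y_k\|^2+(1+\tfrac4\mu)4\mu S_k\\
&\leq(1-\tfrac\mu4)Z_k+19S_k+2J_k^2\\
&\leq(1-\tfrac\mu4)Z_k+76D_k.
\end{align*}
Put $\Psi_k:=80V_k+Z_k$ and $Q_k:=Z_k+J_k^2+\|x_k-p_k\|^2$. Then
\begin{align}
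\Psi_{k+1}\leq\Psi_k-4D_k-\tfrac\mu4Z_k\leq\Psi_k-\tfrac\mu4Q_k. \label{Psi}
\end{align}

We now use regularity at $y_k$ instead of $x_k$. Since $G(y_k)=4\mu(p_k-y_k)$ and $\|p_k-y_k\|^2\leq3Q_k$, it gives $d(y_k)^2\leq48\kappa^2\mu^2Q_k$. Therefore
\begin{align*}
V_k\leq V_k(Py_k)&\leq2Z_k+2\|p_k-y_k\|^2+4d(y_k)^2+15J_k^2\\
&\leq(23+192\kappa^2\mu^2)Q_k,
\end{align*}
and $\Psi_k\leq15360(1+\kappa^2\mu^2)Q_k$. With (\ref{Psi}), this yields $\Psi_{k+1}\leq(1-\gamma)\Psi_k$. As $\Psi_0\leq164R^2$ and $V_k\leq\Psi_k/80$, (\ref{suff}) follows.\hfill$\blacksquare$

\subsection{Proof of Corollary \ref{c2}}

Let $z_0:=x_0$ and $y_0:=Px_0$. For $s\in[n]$, put $\lambda_s:=2^{s-n}$ and $\tau_s:=\sum_{j\leq s}\lambda_j\leq2$. Run $s$ applies AOT, started at $z_{s-1}$, to the $L$-Lipschitz operators
\[
F_i^s:=\frac{F_i+\sum_{j\leq s}\lambda_jz_{j-1}}{1+\tau_s},
\]
and returns $z_s$. Their average is a contraction with factor $1/(1+\tau_s)$, so it is $(3/\lambda_s)$-regular. Its fixed point $y_s$ is the zero of the monotone $4$-Lipschitz operator $G^s:=G+\sum_{j\leq s}\lambda_j(Id-z_{j-1})$. Set $G^0:=G$.

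We show by induction that $O(s/\lambda_s)$ iterations in run $s$ ensure $\|z_s-y_s\|\leq4^{-s}R$. This inequality holds for $s=0$. Since $G^{s-1}(y_s)=\lambda_s(z_{s-1}-y_s)$ and $G^{s-1}(y_{s-1})=0$, monotonicity gives $\langle z_{s-1}-y_s,y_s-y_{s-1}\rangle\geq0$. Hence
\[
\|z_{s-1}-y_s\|\leq\|z_{s-1}-y_{s-1}\|\leq4^{1-s}R.
\]
Every completed run $l$ thus has $\|z_l-z_{l-1}\|\leq5\cdot4^{-l}R$, and
\begin{align}
\|z_l-z_{j-1}\|\leq7\cdot4^{-j}R\leq2R,\qquad1\leq j\leq l. \label{zz}
\end{align}
It follows that
\[
\frac1N\sum_i\|z_{s-1}-F_i^s(z_{s-1})\|\leq LR+4LR+4R\leq9LR.
\]
So the initial error (\ref{R}) of run $s$ is at most $10R$. Corollary \ref{c1}, with $\Lambda=1$ and $\epsilon=4^{-s}/10$, completes the induction.

The total number of iterations is $O(\sum_ss2^{n-s})=O(2^n)$. By (\ref{zz}),
\begin{align*}
\|G(z_n)\|&\leq\|G^n(z_n)\|+\sum_{j\leq n}\lambda_j\|z_n-z_{j-1}\|\\
&\leq4\cdot4^{-n}R+7\cdot2^{-n}R\leq11\cdot2^{-n}R.
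\end{align*}
Take $z=z_n$.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{t4}}

We use a chain whose links are split between two groups of agents, as in \cite{arjevani,scaman}, and choose its directions adaptively, as in \cite{carmon}. A geometrically scaled nonlinear chain also appears in \cite{yue}. What is specific here is the operator (\ref{hard}) and its error bound (\ref{eb}).

{\em Step 1: The operator.} Let $\vartheta:=\min\{2/\kappa,8/(\eta\kappa^2)\}$, where the second entry is $+\infty$ if $\eta=0$. Then $\vartheta\leq\frac12$ and $\vartheta\leq10/\chi$. Put $q:=\sqrt{1-\vartheta}$, so that $q\geq e^{-\vartheta}\geq e^{-10/\chi}$, and put $\ell:=\Lambda/q>1$. The function
\[
\psi(s):=\mathrm{sign}(s)\min\big\{1,\max\{0,\ell|s|-\ell+1\}\big\}
\]
is $\ell$-Lipschitz, with $|\psi(s)|\leq\min\{1,|s|\}$ and $\psi(-1)=-1$.

For an orthonormal sequence $(\varphi_j)_{j\geq1}$, define $x^*:=\sum_jq^j\varphi_j$. Set $s_0(x):=0$, $s_j(x):=q^{-j}\langle x,\varphi_j\rangle-1$, and
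\begin{align}
F(x):=\sum_{j\geq1}q^j\big(1+\psi(s_{j-1}(x))\big)\varphi_j. \label{hard}
\end{align}
By Bessel's inequality, $F$ is Lipschitz with constant $q\ell=\Lambda$, and $\|F(x)-x^*\|\leq q\|x-x^*\|$. Hence $F$ is QNE and $Fix(F)=\{x^*\}$.

For $i\in\mathcal{V}_1$, let $F_i$ be $N/|\mathcal{V}_1|$ times the sum of the odd terms of (\ref{hard}). For $i\in\mathcal{V}_2$, let $F_i$ be $N/|\mathcal{V}_2|$ times the sum of the even terms. Let $F_i=0$ for the other agents. These operators are $L$-Lipschitz and have average $F$. For $j\geq2$,
\begin{align}
x\perp\varphi_{j-1}\ \Longrightarrow\ \text{term $j$ of (\ref{hard}) vanishes}. \label{chain}
\end{align}
In particular, $\frac1N\sum_i\|F_i(0)\|=q\leq\|x^*\|$.

{\em Step 2: Regularity.} Fix $x$, and write $\xi_j:=s_j-\psi(s_{j-1})$ and $r_j:=1-|\psi(s_j)|$. Then $\langle G(x),\varphi_j\rangle=q^j\xi_j$ and $r_0=1$. If $r_j<1$, the definition of $\psi$ gives
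\[
r_j\geq\ell(1-|s_j|)\geq\ell(r_{j-1}-|\xi_j|).
\]
Thus $r_{j-1}\leq r_j/\ell+|\xi_j|$, and the Cauchy--Schwarz inequality yields
\[
r_{j-1}^2\leq r_j^2+\frac{\xi_j^2}{1-\ell^{-2}}.
\]
This also holds when $r_j=1$. Summing over $j$ gives
\[
\psi(s_j)^2=(1-r_j)^2\leq1-r_j^2\leq\frac1{1-\ell^{-2}}\sum_{l\leq j}\xi_l^2.
\]
Multiply by $q^{2j+2}$, sum over $j\geq1$, and exchange the sums. This gives
\begin{align}
\|F(x)-x^*\|^2\leq\frac{\|G(x)\|^2}{(1-q^2)(1-q^2/\Lambda^2)}. \label{eb}
\end{align}
Now $1-q^2/\Lambda^2\geq\max\{\vartheta,1-\Lambda^{-2}\}\geq\max\{\vartheta,\eta/2\}$. By the choice of $\vartheta$, the denominator in (\ref{eb}) is at least $4/\kappa^2$. Therefore
\[
\|x-x^*\|\leq(1+\kappa/2)\|G(x)\|\leq\kappa\|G(x)\|.
\]
So the first assertion holds for every choice of $(\varphi_j)$.

{\em Step 3: The directions.} Phase $p$ consists of the local computations made after $r$ rounds, where $(p-1)\Delta\leq r<p\Delta$ and $r\leq t$. There are $n$ phases. In phase $p$, call the group that holds term $p$ of (\ref{hard}) active, and the other group passive. By separation, the queries of either group in this phase do not depend on the answers given to the other group in this phase.

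Suppose that $\varphi_1,\ldots,\varphi_{p-1}$ have been chosen. First answer the queries of the passive group using only its terms with $j<p$. Next choose a unit vector $\varphi_p$ orthogonal to $\varphi_1,\ldots,\varphi_{p-1}$ and to all queries answered so far. Then answer the queries of the active group using only its terms with $j\leq p$. Agents outside both groups always receive $0$. After phase $n$, extend the orthonormal sequence by vectors orthogonal to all queries and outputs. This is possible because these are finitely many and $\dim\mathcal{H}=\infty$.

If one of an agent's terms $j$ was omitted from its answer to a query $x$ in phase $p$, then parity gives $j\geq p+1$ for the passive group and $j\geq p+2$ for the active group. In both cases $\varphi_{j-1}$ was chosen after $x$, and orthogonal to it. By (\ref{chain}), every answer is the true value $F_i(x)$. The simulated run is therefore the actual run of the algorithm on this instance. Each output is orthogonal to $\varphi_j$ for $j>n$, so
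\[
\|\hat x-x^*\|^2\geq\sum_{j>n}q^{2j}=q^{2n}\|x^*\|^2,
\]
which proves (\ref{low}).

For $n$ steps of simultaneous evaluations, choose $\varphi_p$ orthogonal to the earlier directions and to all queries of steps $1,\ldots,p$, and answer step $p$ using the terms with $j\leq p$. The rest of the argument is unchanged.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{bc} H. H. Bauschke and P. L. Combettes, {\em Convex Analysis and Monotone Operator Theory in Hilbert Spaces}, 2nd ed. Springer, 2017.

\bibitem{banjac} G. Banjac and P. J. Goulart, ``Tight global linear convergence rate bounds for operator splitting methods,'' {\em IEEE Trans. Autom. Control}, vol. 63, 2018.

\bibitem{halpern} B. Halpern, ``Fixed points of nonexpanding maps,'' {\em Bull. Amer. Math. Soc.}, vol. 73, 1967.

\bibitem{diak20} J. Diakonikolas, ``Halpern iteration for near-optimal and parameter-free monotone inclusion and strong solutions to variational inequalities,'' in {\em Proc. COLT}, 2020.

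\bibitem{park} J. Park and E. K. Ryu, ``Exact optimal accelerated complexity for fixed-point iterations,'' in {\em Proc. ICML}, 2022.

\bibitem{diak25} J. Diakonikolas, ``Pushing the complexity boundaries of fixed-point equations: Adaptation to contraction and controlled expansion,'' arXiv:2506.17698, 2025.

\bibitem{bravo} M. Bravo, R. Cominetti, and J. Lee, ``Minimax-optimal Halpern iterations for Lipschitz maps,'' arXiv:2601.15996, 2026.

\bibitem{guille} C. Guille-Escuret, A. Ibrahim, B. Goujaud, and I. Mitliagkas, ``Gradient descent is optimal under lower restricted secant inequality and upper error bound,'' in {\em Proc. NeurIPS}, 2022.

\bibitem{yue} P. Yue, C. Fang, and Z. Lin, ``On the lower bound of minimizing Polyak--\L{}ojasiewicz functions,'' in {\em Proc. COLT}, 2023.

\bibitem{fullmer} D. Fullmer and A. S. Morse, ``A distributed algorithm for computing a common fixed point of a finite family of paracontractions,'' {\em IEEE Trans. Autom. Control}, vol. 63, 2018.

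\bibitem{lifeng} X. Li and G. Feng, ``Distributed algorithms for computing a common fixed point of a group of nonexpansive operators,'' {\em IEEE Trans. Autom. Control}, vol. 66, pp. 2130--2145, 2021.

\bibitem{lixie} X. Li and L. Xie, ``Distributed algorithms for computing a fixed point of multi-agent nonexpansive operators,'' {\em Automatica}, vol. 122, 2020.

\bibitem{andrade} F. Andrade, M. A. T. Figueiredo, and J. Xavier, ``Distributed Banach--Picard iteration for locally contractive maps,'' {\em IEEE Trans. Autom. Control}, vol. 68, 2023.

\bibitem{fanli} F. Li, L. Xu, X. Yi, G. Wen, Y. Shi, and T. Yang, ``Distributed seeking for fixed points of biased stochastic operators: A communication-efficient approach,'' arXiv:2605.07633, 2026.

\bibitem{kovalev} D. Kovalev, A. Beznosikov, A. Sadiev, M. Persiianov, P. Richt\'arik, and A. Gasnikov, ``Optimal algorithms for decentralized stochastic variational inequalities,'' arXiv:2202.02771, 2022.

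\bibitem{nguyen} N. Nguyen-Trung, I. Necoara, and Q. Tran-Dinh, ``Distributed fast fixed-point algorithms for composite monotone inclusions over networks,'' arXiv:2609.14953, 2026.

\bibitem{dot} X. Li, M. Meng, and L. Xie, ``DOT and DOP: Linearly convergent algorithms for finding fixed points of multiagent operators,'' {\em IEEE Trans. Autom. Control}, vol. 69, pp. 3689--3704, 2024. Statements are cited from arXiv:2008.06636.

\bibitem{xin} R. Xin, A. K. Sahu, U. A. Khan, and S. Kar, ``Distributed stochastic optimization with gradient tracking over strongly-connected networks,'' in {\em Proc. IEEE CDC}, 2019.

\bibitem{solodov} M. V. Solodov and B. F. Svaiter, ``A hybrid approximate extragradient--proximal point algorithm using the enlargement of a maximal monotone operator,'' {\em Set-Valued Anal.}, vol. 7, 1999.

\bibitem{kempe} D. Kempe, A. Dobra, and J. Gehrke, ``Gossip-based computation of aggregate information,'' in {\em Proc. IEEE FOCS}, 2003.

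\bibitem{nos} A. Nedi\'c, A. Olshevsky, and W. Shi, ``Achieving geometric convergence for distributed optimization over time-varying graphs,'' {\em SIAM J. Optim.}, vol. 27, 2017.

\bibitem{khatana} V. Khatana, G. Saraswat, S. Patel, and M. V. Salapaka, ``Gradient-consensus: Linearly convergent distributed optimization algorithm over directed graphs,'' arXiv:1909.10070, 2019.

\bibitem{candy} J. C. Candy, ``A use of double integration in sigma delta modulation,'' {\em IEEE Trans. Commun.}, vol. 33, 1985.

\bibitem{stich} S. U. Stich, J.-B. Cordonnier, and M. Jaggi, ``Sparsified SGD with memory,'' in {\em Proc. NeurIPS}, 2018.

\bibitem{zhangluo} J. Zhang and Z.-Q. Luo, ``A proximal alternating direction method of multiplier for linearly constrained nonconvex minimization,'' {\em SIAM J. Optim.}, vol. 30, 2020.

\bibitem{allenzhu} Z. Allen-Zhu, ``How to make the gradients small stochastically: Even faster convex and nonconvex SGD,'' in {\em Proc. NeurIPS}, 2018.

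\bibitem{chenluo} L. Chen and L. Luo, ``Near-optimal algorithms for making the gradient small in stochastic minimax optimization,'' {\em J. Mach. Learn. Res.}, vol. 25, 2024.

\bibitem{chara} T. Charalambous, Y. Yuan, T. Yang, W. Pan, C. N. Hadjicostis, and M. Johansson, ``Distributed finite-time average consensus in digraphs in the presence of time delays,'' {\em IEEE Trans. Control Netw. Syst.}, vol. 2, 2015.

\bibitem{feller} W. Feller, {\em An Introduction to Probability Theory and Its Applications}, vol. I, 3rd ed. Wiley, 1968.

\bibitem{yarmoshik} D. Yarmoshik and M. Klimenko, ``A communication complexity lower bound for nonuniformly convex consensus optimization,'' arXiv:2606.12675, 2026.

\bibitem{arjevani} Y. Arjevani and O. Shamir, ``Communication complexity of distributed convex learning and optimization,'' in {\em Proc. NeurIPS}, 2015.

\bibitem{scaman} K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, and L. Massouli\'e, ``Optimal algorithms for smooth and strongly convex distributed optimization in networks,'' in {\em Proc. ICML}, 2017.

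\bibitem{carmon} Y. Carmon, J. C. Duchi, O. Hinder, and A. Sidford, ``Lower bounds for finding stationary points I,'' {\em Math. Program.}, vol. 184, 2020.

\end{thebibliography}

\end{document}
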